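\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mst}{\mathrm{MST}}

\title{Optimal Spanners from Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The optimal size and lightness of Euclidean spanners are well understood in fixed dimension. In high dimension, $n^{1+1/k}$ edges buy stretch $O(\sqrt k)$, up to logarithmic factors in the size, whereas general metrics require stretch $\Omega(k)$. This saving has been obtained from hashing schemes tailored to $\ell_p$ spaces, and it has been matched by a lower bound only for spanners with two hops.

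This paper makes two contributions.
\begin{enumerate}
\item We show that the saving follows from an intrinsic property of the metric. Suppose that stationary reversible random walks on an $n$-point metric move, within $k$ steps, at most $\rho$ times their step length in expectation. Then the metric has an $O(\rho)$-spanner with $O(n^{1+1/k})$ edges and lightness $O(n^{1/k})$. All constants are absolute, and $n^{1/k}$ can be replaced by $\lambda^{1/k}$, where $\lambda$ is the doubling constant. In particular, \emph{Markov type $q$ implies stretch $O(k^{1/q})$}.
\item We determine the optimal tradeoff, with no restriction on hops or Steiner points, for several high-dimensional geometries. The optimal stretch for $O(n^{1+1/k})$ edges is:
\begin{itemize}
\item $\Theta(\sqrt k)$ for flat tori, for finite quotients of Euclidean space, and for the class of all nonnegatively curved spaces;
\item $\Theta(k^{1/p})$ for the Wasserstein space $W_p(\R^d)$, where $1<p\le 2$ and $d\ge3$.
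\end{itemize}
\end{enumerate}
\end{abstract}

\section{Introduction}

\paragraph{1.1~ Background and motivation}

\paragraph{Sparse spanners.}
Let $(X,d)$ be a metric space with $n$ points. A graph on $X$, with edges weighted by $d$, is a \emph{$t$-spanner} if it joins every $x,y\in X$ by a path of length at most $t\cdot d(x,y)$. The number $t$ is the \emph{stretch}. In a \emph{Steiner} $t$-spanner we allow additional vertices and arbitrary edge weights, provided that the distance between any $x,y\in X$ lies between $d(x,y)$ and $t\cdot d(x,y)$.

Two regimes are well understood. Point sets in $\R^d$, for constant $d$, have $(1+\epsilon)$-spanners with $O(\epsilon^{1-d}n)$ edges \cite{Cla87,Kei88,ADDJS93}. Le and Solomon \cite{LS19} proved that this is optimal, and that Steiner points reduce the overhead quadratically. General metrics have $(2k-1)$-spanners with $O(n^{1+1/k})$ edges \cite{ADDJS93}, and graphs of high girth show that stretch $\Omega(k)$ is necessary.

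High-dimensional geometry lies between these regimes. Har-Peled, Indyk and Sidiropoulos \cite{HIS13} used locality-sensitive hashing to construct Euclidean spanners with stretch $O(\sqrt k)$ and $\tilde O(n^{1+1/k})$ edges. Filtser and Neiman \cite{FN22} extended the approach to $\ell_p$ for $1<p<2$. For $p>2$, stretch $O_p(\sqrt k)$ was reached recently, through recursive embeddings into Hilbert space \cite{KP25,KPS25}; see also \cite{NR25}.

All these arguments use coordinates. They do not apply to optimal transport distances, or to vectors compared up to a group of symmetries, since such spaces can contain snowflaked expanders \cite{ANN18}. We are not aware of a bound for these spaces that improves on the one for general metrics.

\begin{question}\label{q:upper}
Which metric property accounts for stretch $O(\sqrt k)$, and which spaces have it?
\end{question}

The known lower bounds concern spanners with two hops \cite{HIS13,KP26}. Krauthgamer and Petruschka \cite{KP26} showed that their hard instance, the Hamming cube, has constant-stretch spanners of near-linear size once three hops are allowed.

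\begin{question}\label{q:lower}
In which geometries is stretch $\Theta(\sqrt k)$ optimal when hops are unrestricted?
\end{question}

\paragraph{Light spanners.}
The \emph{lightness} of a spanner is its weight divided by the weight $w(\mst)$ of a minimum spanning tree. In fixed dimension the optimal lightness is $\epsilon^{-d}$, up to a factor of $\log(1/\epsilon)$ \cite{LS19}. General metrics admit stretch $O(k)$ with lightness $O(n^{1/k})$ \cite{CW18}. For high-dimensional Euclidean space, the bounds of \cite{FN22,LS23} at stretch $O(\sqrt k)$ exceed $n^{1/k}$ by at least a factor of $\log n$. We treat both questions for size and lightness together.

\paragraph{1.2~ Our contribution.}
An \emph{$r$-walk} on $X$ is a stationary reversible Markov chain $Z_0,Z_1,\dots$ on $X$ with $d(Z_0,Z_1)\le r$ almost surely. For an integer $k\ge1$, define the \emph{diffusion radius}
\begin{equation}\label{eq:rho}
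\rho_X(k)=\sup\Big\{\tfrac1r\,\E\, d(Z_0,Z_j)\ :\ r>0,\ (Z_i)\text{ is an $r$-walk on }X,\ 1\le j\le k\Big\}.
\end{equation}
The \emph{doubling constant} of $X$ is the least $\lambda$ such that every ball can be covered by $\lambda$ balls of half the radius. Note that $\lambda\le n$.

\begin{theorem}\label{thm:upper}
Let $X$ be an $n$-point metric space with doubling constant $\lambda$. For every integer $k\geq1$, $X$ has an $O(\rho_X(k))$-spanner with $O(\lambda^{1/k}n)$ edges and lightness $O(\lambda^{1/k})$. The implied constants are absolute.
\end{theorem}

Since $\rho_X(k)\le k$, the theorem contains the tradeoff for general metrics, up to constants. Better bounds on $\rho_X$ come from a standard notion of metric geometry. Following Ball \cite{Bal92}, a space has \emph{Markov type $q\ge1$ with constant $M$} if every stationary reversible chain on a finite subset satisfies
\[
\E\, d(Z_0,Z_j)^q\le M^q\, j\ \E\, d(Z_0,Z_1)^q\qquad\text{for all } j\ge1 .
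\]
By Jensen's inequality, its finite subsets then have $\rho_X(k)\le Mk^{1/q}$. This gives an answer to Question~\ref{q:upper}.

\begin{corollary}\label{cor:type}
Every $n$-point subset of a space of Markov type $q$ with constant $M$ has an $O(Mk^{1/q})$-spanner with $O(n^{1+1/k})$ edges and lightness $O(n^{1/k})$.
\end{corollary}

\noindent{\bf Remarks.} With the estimates quoted in Fact~\ref{fact:type}, we obtain the following.
\begin{enumerate}[label=(\arabic*),noitemsep]
\item In $\ell_p$ the stretch is $O(k^{1/p})$ for $1\le p\le2$ and $O(\sqrt{pk})$ for $p\ge2$. There are no logarithmic factors in the size or the lightness.
\item Every uniformly smooth normed space of power type $q$ admits stretch $O(k^{1/q})$, with a constant that depends on its smoothness. This includes the Schatten classes $S_p$ for $1<p<\infty$, with $q=\min\{p,2\}$.
\item Every finite subset of a nonnegatively curved space has a spanner with $O(n)$ edges, lightness $O(1)$ and stretch $O(\sqrt{\log\lambda})$. For subsets of $\R^d$ this stretch is $O(\sqrt d)$.
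\end{enumerate}

We next show that Theorem~\ref{thm:upper} is tight in each of the following families, which addresses Question~\ref{q:lower}. In the table, $G$ ranges over finite groups of isometries and $N$ is unbounded. Each of the three families in (F1) is considered separately.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|p{9.6cm}|l|}
\hline
 & \textbf{Family} & $\theta(k)$\\\hline
(F1) & flat tori; Euclidean quotients $\R^N/G$; all nonnegatively curved Alexandrov spaces & $\sqrt k$\\\hline
(F2) & $W_p(\R^d)$, for any given $1<p\le2$ and $d\ge3$ & $k^{1/p}$\\\hline
(F3) & $W_p(\ell_2)$, for any given $2\le p<\infty$ & $\sqrt k$\\\hline
(F4) & quotients $\ell_p^N/G$, for any given $1\le p\le 2$ & $k^{1/p}$\\\hline
(F5) & quotients $\ell_p^N/G$, for any given $2\le p<\infty$ & $\min\{k,\sqrt{pk}\}$\\\hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:tight}
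There is a constant $c>0$ such that the following hold for each family in the table, and for all integers $n\ge2$ and $k\ge1$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Every $n$-point subset of a space in the family has an $O(\theta(k))$-spanner with $O(n^{1+1/k})$ edges and lightness $O(n^{1/k})$.
\item Some space in the family has an $n$-point subset for which every Steiner spanner of stretch at most $c\,\theta(k)$ has $\Omega(n^{1+1/k})$ edges. Every spanner of this stretch without Steiner points has lightness $\Omega(n^{1/k})$.
\end{enumerate}
All constants are absolute, except that the stretch in (a) has an additional factor $\sqrt p$ for (F3).
\end{theorem}

Dividing $k$ by a constant changes $\theta(k)$ by at most that constant. Hence for $k\le\log n$ the optimal stretch for $O(n^{1+1/k})$ edges is $\Theta(\theta(k))$. In particular, linear size requires stretch $\Theta(\sqrt{\log n})$ in flat tori and in $W_2(\R^3)$.

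\medskip
\noindent{\bf Remark.} We do not prove a lower bound for Euclidean space itself, and so we do not settle the question of \cite{KP26} about unrestricted hops. Theorem~\ref{thm:tight} does show that an improvement over \cite{HIS13} would have to use a property of $\R^N$ that flat tori lack.

\paragraph{1.3~ Proof overview, comparison with prior work, and technical highlights.}
The lower bound is the easier half. For any connected graph, the square root of its metric embeds isometrically into a flat torus, and also into a quotient of Euclidean space by sign changes. The embedding uses the cycle space of the graph, as do the homology covers in \cite{AGS12,Ost12}; quotients of the cube by codes and the associated tori were studied in \cite{KN06}. For (F2) we use the universality theorem of \cite{ANN18}. A rank argument then extends the girth bound to these metrics, with Steiner points and without any loss in the number of edges. See Section~\ref{sec:lower}.

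Linial, Magen and Naor \cite{LMN02} used Markov type to obstruct embeddings of high-girth graphs: a walk on such a graph escapes too quickly. Our upper bound shows that fast escape is the only obstruction to sparse spanners.

Consider the pairs at one distance scale that still need a path, and run the random walk on the graph that they form. After $k$ steps the walk is typically within $\rho_X(k)$ step lengths of its start. At that resolution its position has entropy $O(\log\lambda)$, given the start. Some step therefore contributes entropy $O(k^{-1}\log\lambda)$. At that time, walks started from the two ends of a typical pair have distributions that overlap in mass $\lambda^{-O(1/k)}$. Sampling these distributions in a correlated way gives a partition into small clusters that captures this fraction of the pairs.

Relating entropy increments to the similarity of neighboring walks is a classical device \cite{KV83,BDKY15}, and the correlated sampling is that of Kleinberg and Tardos \cite{KT02}. Partitions have also been derived from nonlinear spectral gaps, for nearest neighbor search \cite{ANNRW18}. To our knowledge, the passage from Markov type to spanners is new.

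Repeating the partition until every pair is captured would cost a logarithmic factor, as in \cite{HIS13,FN22}. We avoid it by contracting the neighborhoods of high-degree points. The points with the most pairs to serve then have the fewest representatives. See Section~\ref{sec:one}.

Finally, we combine the scales in Section~\ref{sec:all}. We show that every metric has a $36$-spanner whose edges at scale $2^i$ touch a set $T_i$ of points, where $\sum_i|T_i|=O(n)$ and $\sum_i2^i|T_i|=O(w(\mst))$. The first sum is bounded as in \cite{HIS13,KP26}. For the second we use a potential argument in the tradition of \cite{CW18,BLW19,LS19,LS23}. Because we can afford a constant factor in the stretch, the argument is short, and we give it in full.

\section{Preliminaries}

All finite metric spaces have at least two points, so $\lambda\ge2$. Balls are closed. An \emph{$R$-net} of a set is a maximal subset whose pairwise distances exceed $R$. Every point of the set is within $R$ of the net. Entropy is measured with natural logarithms.

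A stationary reversible chain on $X$ is determined by the law of $(Z_0,Z_1)$, which can be any symmetric distribution on $X\times X$. A walk that alternates between two points shows that $\rho_X(k)\ge1$. Stationarity and the triangle inequality give
\begin{equation}\label{eq:subadd}
\rho_X(ak)\le a\,\rho_X(k)\qquad\text{for every integer }a\ge1.
\end{equation}

If a finite group $G$ acts by isometries on $Y$, then $Y/G$ is the set of orbits, with distance $\min_{g\in G}d(x,gy)$. A flat torus is $\R^N/\Lambda$ for a full-rank lattice $\Lambda$, with the analogous distance. Flat tori and the quotients $\R^N/G$ are nonnegatively curved Alexandrov spaces. The Wasserstein space $W_p(Y)$ consists of the probability measures on $Y$ with finite $p$-th moment. The distance between two measures is the infimum of $(\E\, d(U,V)^p)^{1/p}$ over their couplings $(U,V)$.

We use the following published results.

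\begin{fact}\label{fact:type}
\begin{enumerate}[label=(\roman*),noitemsep]
\item For $1\le p\le2$, $L_p$ has Markov type $p$ with constant $1$ \cite{Bal92}.
\item For $2\le p<\infty$, $L_p$ has Markov type $2$ with constant $4\sqrt{p-1}$ \cite{NPSS06}.
\item Nonnegatively curved Alexandrov spaces have Markov type $2$ with constant $1+\sqrt2$ \cite{Oht09}.
\item A normed space whose modulus of smoothness has power type $q$ has Markov type $q$ \cite{NPSS06}. This applies to $S_p$, $1<p<\infty$, with $q=\min\{p,2\}$ \cite{TJ74}.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{ANN18}]\label{fact:ann}
Let $1<p<\infty$ and $\epsilon>0$. For every finite metric space $(X,d)$, the space $(X,d^{1/p})$ embeds into $W_p(\R^3)$ with distortion at most $1+\epsilon$.
\end{fact}

\section{Lower bounds for spanners}\label{sec:lower}

In this section we prove Theorem~\ref{thm:tight}(b). We begin with a form of the girth argument that needs to know very little about the metric.

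\begin{lemma}\label{lm:rank}
Let $H=(V,E)$ be a connected unweighted graph of girth greater than $4\ell+1$, and let $t\ge1$. Let $d$ be a metric on $V$ such that $d(x,y)\le2$ for every $xy\in E$, and $d(x,y)>3t$ whenever $d_H(x,y)\ge\ell$. Then every Steiner $t$-spanner $S$ of $(V,d)$ has at least $|E|$ edges.
\end{lemma}
\begin{proof}
We may assume that $S$ is connected. Map each vertex $z$ of $S$ to a point $\pi(z)\in V$ that is nearest to it in $S$, with $\pi(z)=z$ for $z\in V$. For each edge $f=zz'$ of $S$, fix a shortest path in $H$ from $\pi(z)$ to $\pi(z')$. Let $\beta(f)\in\F_2^E$ be the indicator vector of this path.

Fix $e=xy\in E$, and let $P$ be a path of length at most $2t$ from $x$ to $y$ in $S$. A vertex $z$ of $P$ is within $t$ of $x$ or of $y$, so $d_S(z,\pi(z))\le t$. Consequently
\[
d(x,\pi(z))\le d_S(x,\pi(z))\le 3t,
\]
and hence $d_H(x,\pi(z))<\ell$.

The paths chosen for the edges of $P$ thus have length less than $2\ell$, and they stay within distance $2\ell$ of $x$ in $H$. This ball induces a tree that contains $e$. Concatenated, the paths form a walk from $x$ to $y$ in the tree. Such a walk uses $e$ an odd number of times and every other edge an even number of times. Therefore $\sum_{f\in P}\beta(f)$ is the indicator vector of $e$.

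It follows that the vectors $\beta(f)$ span $\F_2^E$, so there are at least $|E|$ of them.
\end{proof}

\begin{lemma}\label{lm:embed}
Let $H=(V,E)$ be a connected unweighted graph. For each family in the table, $V$ can be mapped into a space of the family so that
\begin{itemize}[noitemsep]
\item distinct vertices are at distance at least $1$, and adjacent vertices are at distance at most $2$;
\item any two vertices $u\ne v$ are at distance at least $\theta(d_H(u,v))/100$.
\end{itemize}
\end{lemma}
\begin{proof}
For (F2), apply Fact~\ref{fact:ann} with $\epsilon=1$ and rescale.

For the other families, let $\mathcal Z\subseteq\F_2^E$ be the cycle space of $H$. Fix a root, and let $J_v\in\F_2^E$ be the indicator of a path from the root to $v$. For $u\neq v$, the coset $J_u+J_v+\mathcal Z$ consists of the edge sets whose odd-degree vertices are exactly $u$ and $v$. Each of them contains a path from $u$ to $v$. Hence the smallest of them has $d_H(u,v)$ edges.

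\emph{Flat tori.} Let $\Lambda=\{z\in\mathbb Z^E: z\bmod 2\in\mathcal Z\}$, and map $v$ to the $0/1$ vector $J_v$ in $\R^E/\Lambda$. The distance between $u$ and $v$ is $\sqrt{d_H(u,v)}$.

\emph{Euclidean quotients and (F4).} Let $\mathcal Z$ act on $\R^E$ by sign changes, and put $x_v=\frac12\big((-1)^{J_v(e)}\big)_{e\in E}$. For $g\in\mathcal Z$, the vector $x_u-gx_v$ has entries $\pm1$ on the support of $J_u+J_v+g$, and zeros elsewhere. The distance in $\ell_p^E/\mathcal Z$ is therefore $d_H(u,v)^{1/p}$. This also completes (F1).

\emph{Family (F3).} Map $v$ to the uniform measure on the orbit of $x_v$ in $\ell_2^E$. Any atom of the measure of $u$ is at distance at least $\sqrt{d_H(u,v)}$ from any atom of the measure of $v$. Translating a closest pair of atoms by a uniform element of $\mathcal Z$ gives a coupling that attains this value.

\emph{Family (F5).} Use the same points $x_v$ with the norm $\|a\|=(\E|\sum_e\varepsilon_ea_e|^p)^{1/p}$, where the $\varepsilon_e$ are independent uniform signs. This is a subspace of a finite-dimensional $\ell_p$ space, and the sign changes extend to permutations of its coordinates. Put $\varphi(\ell)=\|\varepsilon_1+\dots+\varepsilon_\ell\|_{L_p}$. This function is nondecreasing and $\varphi(1)=1$. The quotient distance is thus $\varphi(d_H(u,v))$.

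To bound $\varphi(\ell)$, divide the signs into $m=\min\{\ell,\lfloor p\rfloor\}$ blocks, each of size at least $\ell/(2m)$. By the Paley--Zygmund inequality and symmetry, each block has sum at least $\sqrt{\ell/(4m)}$ with probability at least $1/24$. The blocks are independent, so
\[
\varphi(\ell)\ge 24^{-m/p}\,m\sqrt{\ell/(4m)}\ge\sqrt{m\ell}/48\ge\min\{\ell,\sqrt{p\ell}\}/100.\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:tight}(b).}
We take $c<1/2400$. Since $\theta(k)\le k$ and every stretch is at least $1$, we may assume that $k\ge9$.

There is a connected $n$-vertex graph $H$ of girth greater than $k$ with $\Omega(n^{1+1/k})$ edges. Indeed, put $D=n^{1/k}$. If $D\le2$, take a path. Otherwise, the random graph with edge probability $D/n$ has $(n-1)D/2$ edges in expectation. Its expected number of cycles of length at most $k$ is at most $\sum_{i=3}^kD^i/6\le n/3$. Delete an edge from each such cycle, and connect the components by bridges.

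Embed $H$ by Lemma~\ref{lm:embed}, and let $\ell=\lfloor(k-1)/4\rfloor\ge k/8$. The function $\theta$ is nondecreasing and $\theta(k)/k$ is nonincreasing. Hence vertices with $d_H\ge\ell$ are at distance at least $\theta(k)/800>3c\,\theta(k)$. Lemma~\ref{lm:rank} gives the bound on the number of edges.

Without Steiner points, each edge has weight at least $1$, while $w(\mst)\le2(n-1)$. This gives the lightness bound. \qed

\section{Sparse spanners at one scale}\label{sec:one}

Fix $X$ and $k$, and write
\[
\rho=\rho_X(k),\qquad \delta=\lambda^{-1/k}/500 .
\]
This section establishes the following statement.

\begin{proposition}\label{prop:one}
For every $Y\subseteq X$ and $r>0$, there is a graph on $Y$ with $O(|Y|/\delta)$ edges and weight $O(r|Y|/\delta)$, in which any two points of $Y$ at distance at most $r$ are joined by a path of length $O(\rho r)$.
\end{proposition}

\subsection{A partition from entropy}

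\begin{lemma}\label{lm:partition}
Let $\omega$ be a symmetric probability distribution on the pairs of $X$ at distance at most $r$. There is a partition of $X$ into clusters of diameter at most $288\rho r$ such that a pair drawn from $\omega$ lies inside a cluster with probability at least $\delta$.
\end{lemma}
\begin{proof}
Let $(Z_j)$ be the $r$-walk with $(Z_0,Z_1)\sim\omega$. Points that it never visits will be singleton clusters. Put $K=24k$ and $R=24\rho r$. By \eqref{eq:subadd},
\begin{equation}\label{eq:near}
\E\, d(Z_0,Z_j)\le R\qquad(0\le j\le K).
\end{equation}
Let $N$ be an $R$-net of $X$, and let $Q:X\to N$ move each point by at most $R$. Let $\mu_x^j$ be the law of $Q(Z_j)$ given $Z_0=x$. Let $h_j$ be the conditional entropy of $Q(Z_j)$ given $Z_0$, so that $h_0=0$.

\paragraph{Step 1: the total entropy is small.}
For $x\in X$ and $u\in N$, let $m(x,u)$ be the least integer $m\ge0$ with $d(x,u)\le2^mR$. Then $m(x,u)\le d(x,u)/R$.

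The ball $B(x,2^mR)$ is covered by $\lambda^{m+1}$ balls of radius $R/2$, each of which contains at most one point of $N$. Hence the weights $q_x(u)=(2\lambda)^{-m(x,u)-1}$ satisfy $\sum_{u\in N}q_x(u)\le1$. By \eqref{eq:near}, $\E\, d(Z_0,Q(Z_K))\le2R$. Gibbs' inequality now gives
\[
h_K\le\E\ln\frac1{q_{Z_0}(Q(Z_K))}\le3\ln(2\lambda)\le6\ln\lambda .
\]
We can therefore fix $0\le j<K$ with
\[
h_{j+1}-h_j\le\kappa:=\frac{\ln\lambda}{4k}.
\]

\paragraph{Step 2: neighboring distributions overlap.}
Let $U=Q(Z_{j+1})$. Given $Z_0$, the law of $U$ is $\mu^{j+1}_{Z_0}$. Given $(Z_0,Z_1)$, its law is $\mu^j_{Z_1}$. Define
\[
L=\ln\frac{\mu^j_{Z_1}(U)}{\mu^{j+1}_{Z_0}(U)} .
\]
Both probabilities are almost surely positive. By stationarity, $\E L=h_{j+1}-h_j\le\kappa$. Summing over the values of $U$ given $(Z_0,Z_1)$ shows that $\E e^{-L}\le1$. Since $\max\{-L,0\}\le e^{-L}$, we get $\E\max\{L,0\}\le\kappa+1$.

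By Markov's inequality and \eqref{eq:near}, with probability at least $1/2$ we have both
\[
L\le4(\kappa+1)\qquad\text{and}\qquad d(Z_0,Z_{j+1})\le4R .
\]
On this event $U$ belongs to $N(Z_0,Z_1)$, where $N(x,y)=N\cap B(x,6R)\cap B(y,6R)$. Therefore
\begin{align}
\E_{(x,y)\sim\omega}\sum_{u\in N(x,y)}\min\{\mu_x^{j+1}(u),\mu_y^j(u)\}
&=\E\big[\min\{1,e^{-L}\}\,\mathbf 1_{U\in N(Z_0,Z_1)}\big]\notag\\
&\ge\tfrac12e^{-4(\kappa+1)}=\tfrac12e^{-4}\lambda^{-1/k}.\label{eq:overlap}
\end{align}

\paragraph{Step 3: correlated sampling.}
Put $\nu_x=\frac12(\mu_x^j+\mu_x^{j+1})$. Draw independent uniform pairs $(u_1,a_1),(u_2,a_2),\dots$ from $N\times[0,1]$. Say that $x$ \emph{accepts} index $i$ if $a_i\le\nu_x(u_i)$. Let $i$ be the first index that $x$ accepts. If $d(x,u_i)\le6R$, place $x$ in the cluster named $u_i$. Otherwise make $x$ a singleton. Every cluster has diameter at most $12R=288\rho r$.

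Fix $x,y$, and consider the first index accepted by at least one of them. If both accept it and $u_i\in N(x,y)$, they join the same cluster. This happens with probability
\[
\frac{\sum_{u\in N(x,y)}\min\{\nu_x(u),\nu_y(u)\}}{\sum_{u\in N}\max\{\nu_x(u),\nu_y(u)\}}
\ \ge\ \frac14\sum_{u\in N(x,y)}\min\{\mu_x^{j+1}(u),\mu_y^j(u)\}.
\]
By \eqref{eq:overlap}, the expected $\omega$-mass of the pairs inside clusters is at least $\frac18e^{-4}\lambda^{-1/k}\ge\delta$. Some outcome attains this expectation.
\end{proof}

\noindent{\bf Remark.} By the minimax theorem, there is a single distribution over such partitions under which \emph{every} pair at distance at most $r$ shares a cluster with probability at least $\delta$. This is the kind of decomposition used in \cite{FN22}. We will not need this stronger form.

\subsection{Proof of Proposition~\ref{prop:one}}

A star inside each cluster would have few edges, but it could be too heavy by a factor of $\rho$. We use the following trees instead.

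\begin{claim}\label{clm:wire}
Let $F$ be a connected graph on $m$ points of $X$, with edges of length at most $r$, whose vertex set has diameter at most $288\rho r$. There is a tree on these points with weight $O(mr)$ and weighted diameter $O(\rho r)$.
\end{claim}
\begin{proof}
Let $b=\lceil\rho\rceil$. Choose a maximal set $C$ of vertices whose pairwise hop distances in $F$ exceed $2b$. Take a breadth-first forest of $F$ rooted at $C$. It has depth at most $2b$ and weight at most $mr$.

If $|C|\ge2$, join the points of $C$ by a star. In this case the balls of hop radius $b$ around them are disjoint, and each has more than $b$ vertices. Thus $|C|\le m/b$, and the star weighs at most $288mr$. The resulting tree has diameter at most $4br+576\rho r$.
\end{proof}

\begin{claim}\label{clm:rounds}
Let $W\subseteq X$, let $\mathcal D$ be a list of pairs of $W$ at distance at most $r$, possibly with repetitions, and let $s\ge1$. There is a graph on $W$ with $O(s|W|/\delta)$ edges and weight $O(sr|W|/\delta)$ that joins all but $e^{-s}|\mathcal D|$ of the listed pairs by paths of length $O(\rho r)$.
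\end{claim}
\begin{proof}
Perform $\lceil s/\delta\rceil$ rounds, stopping early if the list becomes empty. In each round, apply Lemma~\ref{lm:partition} to a uniformly random pair from the current list, in random order. Remove from the list the pairs that lie inside clusters. Apply Claim~\ref{clm:wire} to each connected component of the graph formed by the removed pairs.

A round adds at most $|W|$ edges, of total weight $O(r|W|)$. It multiplies the length of the list by at most $1-\delta$.
\end{proof}

We now prove the proposition. Let $D$ be the graph on $Y$ that joins distinct points at distance at most $r$. For $j\ge0$, let $Y_j$ be the set of vertices whose degree in $D$ lies in $[2^j,2^{j+1})$. Isolated vertices need no edges.

\paragraph{Contraction.}
Choose a maximal subset $C_j\subseteq Y_j$ whose closed neighborhoods in $D$ are pairwise disjoint. Then $|C_j|\le2^{-j}|Y|$. Every $y\in Y_j$ is within distance $2r$ of some $c(y)\in C_j$, where $c(y)=y$ for $y\in C_j$. Add the edges from $y$ to $c(y)$ for all other $y$. There are at most $|Y|$ of them.

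\paragraph{Covering.}
An edge $xy$ of $D$ has \emph{class} $j$ if its endpoint of smaller degree lies in $Y_j$. There are at most $2^{j+1}|Y|$ edges of class $j$. List the pairs $(c(x),c(y))$ for these edges, omitting those with $c(x)=c(y)$. The listed pairs have distance at most $5r$. They lie in $W_j=\bigcup_{i\ge j}C_i$, and $|W_j|\le2^{1-j}|Y|$.

Apply Claim~\ref{clm:rounds} to this list, with $5r$ in place of $r$ and with $s=2j+1$. At most
\[
2^{j+1}e^{-2j-1}|Y|\le2^{-j}|Y|
\]
pairs remain. Add each of them as an edge.

\paragraph{Size and stretch analysis.}
Class $j$ contributes $O((j+1)2^{-j}|Y|/\delta)$ edges, and weight $O((j+1)2^{-j}r|Y|/\delta)$. Both bounds are summable over $j$. For every edge $xy$ of $D$, the path from $x$ to $c(x)$, then to $c(y)$, and then to $y$ has length $O(\rho r)$. \qed

\section{From one scale to sparse and light spanners}\label{sec:all}

In this section we prove Theorem~\ref{thm:upper}. Rescale $X$ so that all distances between distinct points exceed $1$. The following proposition holds for every metric.

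\begin{proposition}\label{prop:skeleton}
There are edge sets $E_1,E_2,\dots$ on $X$ with the following properties, where $T_i$ is the set of endpoints of $E_i$.
\begin{enumerate}[label=(\arabic*),noitemsep]
\item The graph $\mst\cup\bigcup_iE_i$ is a $36$-spanner of $X$.
\item Every edge of $E_i$ has length in $(2^{i-4},2^{i+1}]$.
\item $\sum_i|T_i|\le12n$.
\item $\sum_i2^i|T_i|=O(w(\mst))$.
\end{enumerate}
\end{proposition}

We first deduce the theorem from it.

\paragraph{Proof of Theorem~\ref{thm:upper}.}
For each $i$, apply Proposition~\ref{prop:one} with $Y=T_i$ and $r=2^{i+1}$. Take the union of these graphs and the $\mst$. By (3) it has $O(n/\delta)$ edges, and by (4) it has weight $O(w(\mst)/\delta)$. By (2), every edge of every $E_i$ is replaced by a path that is longer by a factor of $O(\rho)$. The stretch is therefore $O(\rho)$, by (1). \qed

\subsection{The construction}

Put $N_j=X$ for $j\le0$, and let $N_j$ be a $2^j$-net of $N_{j-1}$ for $j\ge1$. For every $j$, distinct points of $N_j$ are more than $2^j$ apart, and every point of $X$ is within $2^{j+1}$ of $N_j$.

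Let $G_0=\mst$. For $i=1,2,\dots$, put
\[
E_i=\big\{uv:\ u,v\in N_{i-4},\quad d(u,v)\le2\cdot2^i,\quad d_{G_{i-1}}(u,v)>9\cdot2^i\big\},\qquad G_i=G_{i-1}\cup E_i .
\]
Only finitely many of the $E_i$ are nonempty. Let $G$ be the final graph. Item (2) is immediate.

\paragraph{Stretch analysis.}
We prove (1) by induction on $d(x,y)$. Choose $r=2^i$ with $r/2<d(x,y)\le r$. Choose $u,v\in N_{i-4}$ within $r/8$ of $x$ and $y$, respectively. Then $d(u,v)\le2r$, so $d_G(u,v)\le9r$ by construction. The induction hypothesis gives
\[
d_G(x,y)\le2\cdot36\cdot\tfrac r8+9r=18r\le36\,d(x,y).
\]

\paragraph{Size analysis.}
The graph $(T_i,E_i)$ has no isolated vertices. A minimal edge cover therefore partitions $T_i$ into stars with at least two vertices each. A star has diameter at most $2^{i+2}$, so it contains at most one point of $N_{i+2}$. Thus
\[
|T_i|\le2\big(|N_{i-4}|-|N_{i+2}|\big).
\]
Summing over $i$ proves (3).

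\subsection{The lightness analysis}

It remains to prove (4). Our potential is the length of a tree that certifies approximate distances in the current graph. A \emph{metric tree} is a finite weighted tree in which each edge is regarded as a line segment. Its total length is denoted by $|\Gamma|$.

\begin{definition}
A \emph{chart with error $\eta$} for a graph $G'$ on $X$ is a metric tree $\Gamma$ together with a map $\phi:X\to\Gamma$ such that
\[
d_{G'}(x,y)\le d_\Gamma(\phi(x),\phi(y))+\eta\qquad\text{for all }x,y\in X.
\]
\end{definition}

\begin{lemma}\label{lm:chart}
Let $r=2^i$. If $G_{i-1}$ has a chart $\Gamma$ with error $r/32$, then $G_i$ has a chart with error $21r$ and length at most $|\Gamma|-r|T_i|/2500$.
\end{lemma}

The lemma implies (4). Indeed, the $\mst$ is a chart with error $0$, and a chart stays valid when edges are added to the graph. Since $21\cdot2^i\le2^{i+10}/32$, we can apply the lemma successively at levels $i_0,i_0+10,i_0+20,\dots$, for each $i_0\in\{1,\dots,10\}$. Lengths are nonnegative, so $\sum_i2^i|T_i|\le25000\,w(\mst)$.

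\begin{proof}[Proof of Lemma~\ref{lm:chart}]
Assume that $T_i\ne\emptyset$, and measure all lengths in units of $r$. Points of $T_i$ are more than $1/16$ apart in $X$. Their images under $\phi$ are thus more than $1/32$ apart in $\Gamma$. We shorten $\Gamma$ in two ways: by pruning its ends, and by exchanging long intervals for edges of $E_i$.

\paragraph{Step 1: pruning.}
Root $\Gamma$ at any point. Let $\Gamma_1$ be the subtree consisting of the root and of all points that have a descendant at distance at least $1$. Every point of $\Gamma$ is within distance $1$ of $\Gamma_1$. Let $\psi(x)$ be the point of $\Gamma_1$ nearest to $\phi(x)$. Then
\begin{equation}\label{eq:psi}
d_{G_{i-1}}(x,y)\le d_{\Gamma_1}(\psi(x),\psi(y))+3\qquad\text{for all }x,y\in X .
\end{equation}
By the definition of $E_i$, it follows that
\begin{equation}\label{eq:far}
d_{\Gamma_1}(\psi(u),\psi(v))>6\qquad\text{for all }uv\in E_i .
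\end{equation}
In particular, $\Gamma_1$ is not a single point.

Let $S=|\Gamma|-|\Gamma_1|$. Below each non-root leaf of $\Gamma_1$ we removed a path of length $1$, and these paths are disjoint. Hence there are at most $S$ such leaves. Cutting $\Gamma_1$ at its root and its branch points divides it into at most $2S$ paths, which we call \emph{segments}.

\paragraph{Step 2: disjoint intervals.}
Call $u\in T_i$ \emph{remote} if $\phi(u)$ is at distance at least $1/128$ from $\Gamma_1$. For each remote point, consider the initial part, of length $1/128$, of the path from $\phi(u)$ to $\Gamma_1$. These parts are disjoint and were removed in Step 1. There are thus at most $128S$ remote points.

The $\psi$-images of the other points of $T_i$ are more than $1/64$ apart. In each segment, at most $2(6\cdot64+1)=770$ of them lie within distance $6$ of an end. This accounts for at most $1540S$ points.

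Call the remaining points of $T_i$ \emph{regular}. For a regular point $u$, let $I_u$ be the closed interval of length $12$ centered at $\psi(u)$. It lies in the interior of a segment. Scanning each segment from one end, we can select at least a $1/769$ fraction of the regular points so that their intervals are pairwise disjoint.

For each selected point $u$, fix an edge $uu'\in E_i$. By \eqref{eq:far}, $\psi(u')\notin I_u$. Draw an arc from $u$ to the selected point $v$ with $\psi(u')\in I_v$, if there is one. This digraph has no loops and has out-degree at most $1$, so it is $3$-colorable. Let $A$ be a largest color class. Then $\psi(u')\notin I_v$ for all $u,v\in A$, and
\begin{equation}\label{eq:count}
|T_i|\le1668\,S+2307\,|A|.
\end{equation}

\paragraph{Step 3: exchanges.}
Process the points $u\in A$ one at a time. When $u$ is processed, $I_u$ is still intact and contains no branch point, and $\psi(u')$ is still in the tree. Both facts follow from the choice of $A$. The current tree path from $\psi(u)$ to $\psi(u')$ therefore contains one of the two halves of $I_u$.

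Delete the interior of that half, which has length $6$. Add a new edge of length $5$ between $\psi(u)$ and $\psi(u')$. The result is again a metric tree. Let $\Gamma_2$ be the final tree. By \eqref{eq:count},
\[
|\Gamma_2|=|\Gamma|-S-|A|\le|\Gamma|-|T_i|/2500 .
\]

\paragraph{Step 4: the new error.}
For $x\in X$, put $\hat x=u$ if $\psi(x)$ was deleted from $I_u$, and put $\hat x=x$ otherwise. By \eqref{eq:psi}, $d_{G_i}(x,\hat x)\le9$. Define $\phi_2(x)=\psi(\hat x)\in\Gamma_2$.

The path from $\phi_2(x)$ to $\phi_2(y)$ consists of some number $m$ of new edges and of $m+1$ paths of $\Gamma_1$, possibly trivial. Each of the latter joins the $\psi$-images of two points of $X$. By \eqref{eq:psi}, it can be followed in $G_i$ at an extra cost of at most $3$. Each new edge has length $5$, and corresponds to an edge of $E_i$ of length at most $2$. Hence
\[
d_{G_i}(\hat x,\hat y)\le d_{\Gamma_2}(\phi_2(x),\phi_2(y))+3(m+1)-3m .
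\]
Adding the two connections from $x$ to $\hat x$ and from $\hat y$ to $y$ gives error $3+9+9=21$.
\end{proof}

This completes the proofs of Proposition~\ref{prop:skeleton} and Theorem~\ref{thm:upper}.

\section{Upper bounds for quotients and Wasserstein spaces}

In this section we prove Theorem~\ref{thm:tight}(a). We need to know that finite quotients do not speed up random walks. For Markov type this is due to Zolotov \cite{Zol18}; we include the short argument.

\begin{lemma}\label{lm:quotient}
Let $G$ be a finite group of isometries of $Y$, let $X\subseteq Y/G$ be finite, and let $\tilde X\subseteq Y$ be its preimage. Then $\rho_X(k)\le\rho_{\tilde X}(k)$.
\end{lemma}
\begin{proof}
Consider an $r$-walk on $X$ with $(Z_0,Z_1)\sim\omega$. For each ordered pair $(x,y)$, choose lifts $(\tilde x,\tilde y)$ at distance $d(x,y)$. Assign the reversed lifts to $(y,x)$.

Draw $(x,y)$ from $\omega$, and draw $g$ uniformly from $G$. The law of $(g\tilde x,g\tilde y)$ is symmetric, so it defines an $r$-walk on $\tilde X$. Given $(x,y)$, the point $g\tilde x$ is uniform on the orbit $x$. Hence, from every lift of $x$, the next orbit has the law of $Z_1$ given $Z_0=x$. The lifted walk therefore projects to the original one, and the projection does not increase distances.
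\end{proof}

\paragraph{Proof of Theorem~\ref{thm:tight}(a).}
By Theorem~\ref{thm:upper} and the bound $\lambda\le n$, it suffices to estimate $\rho_X(k)$.

For (F1), Fact~\ref{fact:type}(iii) gives $\rho_X(k)=O(\sqrt k)$. For (F4) and (F5), combine Lemma~\ref{lm:quotient} with Fact~\ref{fact:type}(i) and (ii), and with the trivial bound $\rho_X(k)\le k$.

For (F2) and (F3), recall that uniform measures on finite multisets in finite-dimensional subspaces are dense in $W_p(\ell_2)$. Up to distortion $2$, we may thus assume that all $n$ measures are uniform on multisets of one common size $m$ in a common space $\ell_2^d$. By Birkhoff's theorem, an optimal coupling of two such measures is given by a permutation. Up to scaling, they therefore form a subset of $\ell_p^m(\ell_2^d)/S_m$, where the symmetric group $S_m$ permutes the $m$ blocks.

The space $\ell_p^m(\ell_2^d)$ embeds isometrically into $L_p$, by Gaussian random variables. Lemma~\ref{lm:quotient} and Fact~\ref{fact:type} give $\rho_X(k)=O(k^{1/p})$ for $p\le2$, and $\rho_X(k)=O(\sqrt{pk})$ for $p\ge2$. \qed

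\end{document}
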